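\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\A{{\mathbb A}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\s{{\mathfrak s}}
\def\kk{{\mathfrak k}}
\def\PP{{\mathcal P}}
\def\CC{{\mathcal C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Kac--Moody subalgebras of $E_{10}$]{Universality of Kac--Moody subalgebras of $E_{10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

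\begin{abstract}
We study Kac--Moody subalgebras of the hyperbolic algebra $E_{10}$ without assuming that they are regular. We prove that every affine variety over $\Q$ is, up to free parameters, the moduli space of subalgebras of one isomorphism type. The corresponding algebra embeds in $E_{10}$ over a field of characteristic zero if and only if the variety has a point over that field. Together with the recent negative solution of Hilbert's tenth problem over $\Q$, this shows that no algorithm decides which Kac--Moody algebras embed in $E_{10}$ over $\Q$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

Dynkin's classification~\cite{Dyn} of semisimple subalgebras of complex semisimple Lie algebras has two parts. The first one deals with {\it regular} subalgebras, which are generated by root spaces and can be read off the root system. The second one deals with all the others. In both parts the answer is discrete: there are only finitely many conjugacy classes (see also~\cite{Ric}).

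The first part has been carried over to Kac--Moody algebras by many authors. The foundations are in~\cite{Mor,Nai,FN}, the affine case is treated in~\cite{FRT}, and hyperbolic subalgebras of maximal rank in~\cite{Tum}. Viswanath~\cite{Vis} showed that $E_{10}$ contains every simply-laced hyperbolic algebra. Felikson and Tumarkin~\cite{FT} found the subgroup relations between hyperbolic Weyl groups and gave a finite algorithm listing regular hyperbolic subalgebras of hyperbolic algebras. For later work see~\cite{CRRRV,RRV}. In all these papers the problem is reduced to roots and Weyl groups, and the answer does not depend on the ground field.

Here we take up the second part of Dynkin's problem for $E_{10}$. We show that it has no answer of the same kind, since it contains the problem of solving an arbitrary system of polynomial equations.

Our main result is Theorem~\ref{main}. To every affine variety $X$ over $\Q$ it assigns a symmetrizable generalized Cartan matrix $A$ with the following properties, where $L(A)$ is the derived Kac--Moody algebra modulo its centre.
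\begin{itemize}
\item {\it Conjugacy classes of subalgebras of $E_{10}$ isomorphic to $L(A)$ are parametrized by a Zariski open subset of $X\times\A^m$ which projects onto $X$.}
\item {\it Over a field $F$ of characteristic zero, $L(A)$ embeds in $E_{10}$ if and only if $X$ has an $F$-point.}
\end{itemize}
All subalgebras are counted here, with no assumption on their position relative to the root decomposition.

Hilbert's tenth problem over $\Q$ was recently shown to be undecidable~\cite{OAI,BB}. It follows that there is no algorithm deciding whether a given Kac--Moody algebra embeds in $E_{10}$ over $\Q$ (Corollary~\ref{undecidable}). This is the only place where~\cite{OAI,BB} are used. We also show that every number field is the field of definition of an isolated conjugacy class of subalgebras (Corollary~\ref{galois}). The matrices $A$ in these results are Lorentzian, large and degenerate; they are not hyperbolic. However, Dynkin's finiteness fails for hyperbolic subalgebras too: $E_{10}$ contains a continuum of non-conjugate copies of one hyperbolic algebra of rank $3$ (Example~\ref{ideal}).

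Theorem~\ref{main} is a universality theorem in the sense of Mn\"ev~\cite{Mn} (see also~\cite{Vak}), and we state it in the form used by Lafforgue~\cite{Laf}. The closest result is due to Kapovich and Millson~\cite{KM}, who proved universality for representations of Artin and Shephard groups in $PO(3)$. From them we take the idea of expressing von Staudt's constructions by orthogonality of anisotropic points. The new steps are an exact description of certain subalgebras of $E_{10}$ by such configurations, and the realization of an arbitrary configuration inside this one algebra. Finite geometries were used in a different way in~\cite{HLPS}, to produce regular subalgebras of $E_{10}$.

Section~\ref{prelim} fixes the notation. In Section~\ref{finite} we prove an auxiliary statement on finite-dimensional subalgebras, which allows us to put any embedding in a standard position. In Section~\ref{graphs} we attach a matrix to a finite set of lattice points, and identify the subalgebras of this type with orthogonal representations of the contact graph of the set. Section~\ref{lattice} shows that contact graphs simulate all graphs, and Section~\ref{equations} shows that graphs simulate all systems of equations. These results are put together in Section~\ref{back}.

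\section{Preliminaries}
\label{prelim}

Our reference for Kac--Moody algebras is~\cite{Kac}. The ground field is $\C$ unless another one is named.

\subsection{Kac--Moody algebras}
Let $A$ be a symmetrizable generalized Cartan matrix. The derived algebra $\g'(A)$ of $\g(A)$ is defined by generators $e_i,f_i,h_i$ and the Chevalley--Serre relations~\cite[Theorem~9.11]{Kac}. We denote by $L(A)$ the quotient of $\g'(A)$ by its centre, so $L(A)=\g(A)$ if $\det A\ne0$. The generators $e_i,f_i$ define a $\Q$-form of $L(A)$, and hence a Lie algebra $L_F(A)$ over any field $F$ of characteristic zero.

A {\it subalgebra of type} $A$ is a subalgebra isomorphic to $L(A)$. Two subalgebras of a Lie algebra are {\it conjugate} if an automorphism of this algebra takes one to the other.

\begin{prop}[\cite{PK}, Theorem~2; see also~\cite{ABP}]
\label{PK}
Let $A$ be indecomposable and symmetrizable.

1) Every commutative $\ad$-diagonalizable subalgebra of $\g(A)$ is conjugate to a subalgebra of the Cartan subalgebra.

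2) Every automorphism of $L(A)$ is a product $\theta_1\theta_2\theta_3$. Here $\theta_1$ lies in the group generated by all $\exp(t\ad e_i)$ and $\exp(t\ad f_i)$, the factor $\theta_2$ rescales the generators $e_i,f_i$, and $\theta_3$ lies in the group generated by the Chevalley involution and the diagram automorphisms.
\end{prop}

\subsection{The algebra $E_{10}$}
From now on $\g=E_{10}$. Its root lattice is
$$Q=E_8\oplus{\rm II}_{1,1},\qquad {\rm II}_{1,1}=\Z\delta\oplus\Z\delta',$$
where $(\delta,\delta)=(\delta',\delta')=0$ and $(\delta,\delta')=-1$. The lattice $E_8$ consists of the vectors of $\Z^8\cup(\Z+\frac12)^8$ with even sum of coordinates in an orthonormal basis $\eps_1,\dots,\eps_8$. We identify the Cartan subalgebra $\h$ with $Q\otimes\C$, and write $(\cdot,\cdot)$ also for the invariant form on $\g$. The {\it norm} of a vector $\alpha$ is $(\alpha,\alpha)$.

The roots are the non-zero vectors of $Q$ of norm at most $2$. Those of norm $2$ are real and have multiplicity one. The isometry group of $Q$ is $W\times\{\pm1\}$, where $W$ is the Weyl group~\cite[\S5.10]{Kac}. In particular, every isometry of $Q$ is induced by an automorphism of $\g$.

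The fundamental chamber $C\subset\h_\R=Q\otimes\R$ is spanned by the fundamental weights $\Lambda_0,\dots,\Lambda_9$. We number them so that the nodes $1,\dots,9$ form the affine subdiagram. Then $(\Lambda_i,\Lambda_j)<0$, with the single exception $(\Lambda_0,\Lambda_0)=0$. Let $\H^9$ be the sheet of the hyperboloid $(\xi,\xi)=-1$ which meets $C$. Every point of $\H^9$ is $W$-equivalent to a point of $C$.

A vector $\xi\in\h_\R$ defines a grading of $\g$ by the eigenspaces $\g_m(\xi)$ of $\ad\xi$. The notation $\g_{\le m}(\xi)$ and $\g_{\ge m}(\xi)$ has the obvious meaning. For $\xi\in\H^9$ the form $(\alpha,\alpha)+2(\alpha,\xi)^2$ is positive definite. Hence:
\begin{equation}
\label{fin}
\parbox{0.82\linewidth}{for any $M$, only finitely many roots $\alpha$ satisfy $|(\alpha,\xi)|\le M$ for some $\xi$ in a given compact subset of $\H^9$.}
\end{equation}

Let $x\mapsto x^*$ be the antilinear anti-automorphism of $\g$ which exchanges $e_i$ with $f_i$ and fixes $\h_\R$. Put $(x,y)_0=(x,y^*)$ and $\|x\|^2=(x,x)_0$. For this Hermitian form $\ad x^*$ is adjoint to $\ad x$, and the root decomposition is orthogonal. The form is positive definite on every root space $\g_\alpha$~\cite[Theorem~11.7]{Kac}, and has signature $(9,1)$ on $\h$.

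Let $G\subset\Aut\g$ be generated by the torus ${\rm Hom}(Q,\C^*)$ and the groups $\exp\ad\g_\alpha$ for real $\alpha$. Let $B_+$ and $B_-$ be the subgroups obtained by using only positive or only negative $\alpha$. We will use the Birkhoff decomposition $G=\bigcup_{w\in W}B_+wB_-$, see~\cite{PK}.

\subsection{Orthogonal representations of graphs}
Let $V_0$ be a $3$-dimensional space with a non-degenerate quadratic form. A point of the projective plane ${\mathbb P}(V_0)$ is {\it anisotropic} if the form does not vanish on it. We identify a line with its pole, so that a point lies on a line if and only if the two are orthogonal. A line is anisotropic if and only if the restriction of the form to it is non-degenerate.

For distinct points $p,p'$ we denote by $p\times p'$ the unique point orthogonal to both. If $p,p'$ are anisotropic and orthogonal, then they are distinct and $p\times p'$ is anisotropic.

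A {\it representation} of a graph $\Gamma$ assigns to each vertex an anisotropic point, so that adjacent vertices get orthogonal points (cf.~\cite{Lov}). Nothing is required of non-adjacent vertices; in particular, their points may coincide. Two representations are {\it equivalent} if they differ by a similitude of $V_0$, i.e., by a linear map multiplying the form by a non-zero constant.

Our space $V_0$ will be defined and isotropic over $\Q$. All such ternary forms are similar over $\Q$, so we may compute with any one of them.

\section{Finite-dimensional subalgebras}
\label{finite}

A subalgebra of $\g$ isomorphic to $\mathfrak{sl}_2$ need not act locally finitely on $\g$, as imaginary roots show. We need to know that this does not happen for other simple algebras. This fact is only a tool for us, and we prove it for lack of a reference. The proof combines the methods of Kempf and Ness~\cite{Kem,KN} with positivity of the Hermitian form; commutators of homogeneous elements are studied in a similar spirit in~\cite{Mar}.

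In this section $\s\subset\g$ is a finite-dimensional simple subalgebra not isomorphic to $\mathfrak{sl}_2$. Such an algebra has no subalgebra of codimension one. The {\it support} of a subset of $\g$ is the set of roots $\alpha$ for which some element of the subset has a non-zero component in $\g_\alpha$. Let $\deg_\xi\s$ be the least $d\ge0$ such that $\s\subset\g_{\le d}(\xi)$.

\begin{lemma}
\label{commute}
Let $\xi\in\H^9$ and $d>0$, and let $x_1,\dots,x_n\in\g_d(\xi)$ satisfy
\begin{equation}
\label{balanced}
\sum_k\|x_k\|^2=1,\qquad \sum_k[x_k,x_k^*]=-d\xi.
\end{equation}
Suppose that a non-zero $y\in\g_m(\xi)$, $m>0$, commutes with all $x_k$. Then $m=d$ and all $x_k$ are multiples of $y$.
\end{lemma}

\begin{proof}
We have
$$\sum_k\|[x_k,y]\|^2-\sum_k\|[x_k^*,y]\|^2=-\sum_k\bigl([[x_k,x_k^*],y],y\bigr)_0=dm\|y\|^2,$$
so $\sum_k\|[x_k^*,y]\|^2=-dm\|y\|^2<0$. The form is positive definite on $\g_l(\xi)$ for $l\neq0$, hence $m=d$. On $\g_0(\xi)$ it is positive definite on the orthogonal complement of $\xi$, and $([x_k^*,y],\xi)_0=-d\,(y,x_k)_0$. Therefore $\|[x_k^*,y]\|^2\ge-d^2|(y,x_k)_0|^2$, which gives
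$$\|y\|^2\le\sum_k|(y,x_k)_0|^2.$$
Since $\sum_k\|x_k\|^2=1$, the Cauchy--Schwarz inequality is an equality for every $k$.
\end{proof}

\begin{lemma}
\label{minimum}
If the function $(\sigma,\xi)\mapsto\deg_\xi(\sigma\s)$ attains its minimum on $G\times\H^9$, then this minimum is zero.
\end{lemma}

\begin{proof}
We may assume that the minimum $d$ is attained at $(1,\xi)$. Suppose that $d>0$. Let $\gr_m\s\subset\g_m(\xi)$ be the projection of $\s\cap\g_{\le m}(\xi)$. Let $x=(x_1,\dots,x_n)$ be a basis of $\gr_d\s$, regarded as a vector of $\g_d(\xi)^n$. For $m>0$ the space $\gr_m\s$ commutes with all $x_k$, because $\gr_{d+m}\s=0$.

By~\eqref{fin} the spaces $\g_m(\xi)$ are finite-dimensional. They are preserved by the connected reductive group $G_0\subset G$ with Lie algebra $\g_0(\xi)$. Write $G_0=K\exp(\h_\R)K$, where $K$ is the maximal compact subgroup preserving the Hermitian form. Put $\eta=-d\xi$.

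{\it For every $z\in G_0$ the convex hull of the support of $zx$ contains $\eta$.} Indeed, both this support and $\eta$ lie in the hyperplane $(\cdot,\xi)=d$. If the claim fails, there is $\zeta\perp\xi$ with $(\alpha,\zeta)<0$ for all $\alpha$ in the support of $zx$. Then $\deg_{\xi+t\zeta}(z\s)\le d-ct$ for some $c>0$ and all small $t>0$. The norm of $\xi+t\zeta$ is $-1+O(t^2)$, so this contradicts minimality.

The vector $\eta$ is orthogonal to the roots of $G_0$. Hence there is a homomorphism $\chi:G_0\to\R$ with $\chi(K)=0$ and $\chi(\exp h)=(\eta,h)$ for $h\in\h_\R$. Consider the function
$$\Phi(z)=\log\|zx\|-\chi(z).$$
Let $k_0\in K$, and let $S$ be the support of $k_0x$. For every $h\in\h_\R$ some $\alpha\in S$ satisfies $(\alpha,h)\ge(\eta,h)$. Thus for all $k,k'\in K$
$$\Phi(k'\exp(h)k)\ge\min_{\alpha\in S}\log\|(kx)_\alpha\|,$$
and the right-hand side is bounded below for $k$ near $k_0$. As $K$ is compact, $\Phi$ is bounded below. So there is a sequence $z_j$ along which the gradient of $\Phi$, in a right-invariant metric, tends to zero.

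For $p=p^*\in\g_0(\xi)$, the derivative of $\Phi(\exp(tp)z)$ at $t=0$ equals
$$\Bigl(p,\ \sum_k[x'_k,x_k'^*]-\eta\Bigr),\qquad\text{where } x'=zx/\|zx\|.$$
Pass to a subsequence such that $z_jx/\|z_jx\|$ converges, and each subspace $z_j\gr_m\s$ converges in the Grassmannian of $\g_m(\xi)$. The limit of the vectors satisfies~\eqref{balanced}, and it commutes with the limit subspaces for $m>0$. By Lemma~\ref{commute}, $\sum_{m>0}\dim\gr_m\s=1$. So $\s\cap\g_{\le0}(\xi)$ is a subalgebra of codimension one in $\s$, which is impossible.
\end{proof}

\begin{lemma}
\label{parabolic}
There exist $\sigma\in G$ and $\xi\in C\cap\H^9$ such that $\sigma\s\subset\g_{\le0}(\xi)$.
\end{lemma}

\begin{proof}
First, suppose that $\deg_{\Lambda_0}(\sigma\s)\ge1$ for all $\sigma\in G$. By Lemma~\ref{minimum}, it is enough to show that the minimum is attained. Take a minimizing sequence $(\sigma_n,\xi_n)$ with $\xi_n=\sum_ic_{i,n}\Lambda_i\in C\cap\H^9$. The coefficients $c_{i,n}\ge0$ with $i\ne0$ are bounded, since $(\xi_n,\xi_n)=-1$. The remaining one is bounded since $c_{0,n}\le\deg_{\xi_n}(\sigma_n\s)$. So we may assume that $\xi_n\to\xi\in C\cap\H^9$.

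The degree at a point of $C$ depends only on the positive roots in the support. By~\eqref{fin}, the positive roots in the supports of all $\sigma_n\s$ lie in one finite set. After passing to a subsequence they form the same set for all $n$. Then the minimum is attained at $(\sigma_n,\xi)$.

In the remaining case we may assume that $\s\subset\g_{\le0}(\Lambda_0)$. Project $\s$ to the affine algebra $\g_0(\Lambda_0)$. Since $\s$ is perfect, the image lies in the derived algebra, which is a central extension of $\mathfrak e_8\otimes\C[t,t^{-1}]$. We get a homomorphism $\s\to\mathfrak e_8\otimes{\mathbb K}$, where ${\mathbb K}=\C((t^{-1}))$.

Every finite-dimensional representation of $\s\otimes{\mathbb K}$ is defined over $\C$. Hence the action of $\s$ on $\mathfrak e_8\otimes{\mathbb K}$ integrates to an action of the simply connected complex group of $\s$, whose image in $E_8({\mathbb K})$ is bounded. By the Bruhat--Tits fixed point theorem~\cite{BT}, this image normalizes a parahoric subalgebra. A parahoric subalgebra is its own normalizer, so it contains the image of $\s$.

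The group generated by the real root subgroups of the affine algebra is transitive on the chambers of the building, and it preserves the grading of $\g$ by $\Lambda_0$. After applying an element of this group, the parahoric subalgebra is the standard negative one of some type $J\subsetneq\{1,\dots,9\}$. Then $\s\subset\g_{\le0}(\xi)$ for $\xi=\sum_{i\notin J}\Lambda_i$, and this vector has negative norm.
\end{proof}

\begin{prop}
\label{locfin}
The subalgebra $\s$ acts locally finitely on $\g$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{parabolic} to $\s$ and to its image under the Chevalley involution. We obtain $\sigma,\tau\in G$ and $\xi,\xi'\in C\cap\H^9$ with $\sigma\s\subset\g_{\le0}(\xi)$ and $\tau\s\subset\g_{\ge0}(\xi')$. The subspaces
$$\sigma^{-1}\g_{\le M}(\xi)\cap\tau^{-1}\g_{\ge-M}(\xi'),\qquad M>0,$$
are $\s$-invariant and exhaust $\g$. Write $\tau\sigma^{-1}\in B_+wB_-$. The group $B_-$ preserves $\g_{\le M}(\xi)$, and $B_+$ preserves $\g_{\ge-M}(\xi')$. So our subspace is isomorphic to $\g_{\le M}(w\xi)\cap\g_{\ge-M}(\xi')$. Every root of the latter space satisfies $|(\alpha,\xi'')|\le M$ at some point $\xi''$ of the geodesic segment joining $w\xi$ to $\xi'$. By~\eqref{fin}, the space is finite-dimensional.
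\end{proof}

\section{From subalgebras to graphs}
\label{graphs}

\subsection{Weight spaces}
Consider the lattices
$$I=\Z\eps_1\oplus\dots\oplus\Z\eps_6\oplus{\rm II}_{1,1},\qquad N=I\cap Q=D_6\oplus{\rm II}_{1,1}.$$
The lattice $I$ is unimodular of signature $(7,1)$, and $N$ is its even sublattice. Put $N_\C=N\otimes\C\subset\h$. For $\beta\in N_\C$ let $\g^\beta$ be the subspace of $\g$ on which every $n\in N$ acts by the scalar $(\beta,n)$. It is zero if $\beta$ is real and has norm greater than $2$.

We call a vector of $I$ {\it short} if it has norm $1$, and {\it long} if it has norm $2$. From the description of the roots we get the following.
\begin{itemize}
\item $\g^0=N_\C\oplus\kk$, where $\kk\simeq\mathfrak{so}_4$ has roots $\pm\eps_7\pm\eps_8$.
\item If $\beta$ is long, then $\g^\beta=\g_\beta$ is one-dimensional.
\item If $\beta$ is short, then $\g^\beta$ is the sum of the four root spaces with roots $\beta\pm\eps_7$ and $\beta\pm\eps_8$.
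\end{itemize}
In the last case $\g^\beta$ is isomorphic to the standard $\kk$-module $V$. The module $V$ is irreducible and carries an invariant quadratic form $\langle\cdot,\cdot\rangle$, which is split over $\Q$. For each short $\beta$ we fix an isomorphism $V\to\g^\beta$ defined over $\Q$, and denote it by $v\mapsto v(\beta)$.

Let $B\subset I$ be a finite set of short and long vectors with $(\beta,\beta')\le0$ for $\beta\ne\beta'$. The {\it coroots} $\beta^\vee=2\beta/(\beta,\beta)$ lie in $N$, and the numbers $(\beta^\vee,\beta')$ form a symmetrizable generalized Cartan matrix $A(B)$. A {\it $B$-system} is a family of elements $E_\beta\in\g^\beta$, $F_\beta\in\g^{-\beta}$, $\beta\in B$, such that
$$[E_\beta,F_\beta]=\beta^\vee,\qquad [E_\beta,F_{\beta'}]=0\quad\text{for }\beta\ne\beta'.$$

\begin{lemma}
\label{system}
Elements $E_\beta\in\g^\beta$ extend to a $B$-system if and only if the following conditions hold:

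1) $E_\beta\ne0$ for long $\beta$;

2) $E_\beta=v_\beta(\beta)$ for short $\beta$, where $v_\beta\in V$ is anisotropic;

3) $\langle v_\beta,v_{\beta'}\rangle=0$ whenever $\beta,\beta'$ are short and orthogonal.

\noindent
The extension is unique. For short $\beta$ it is $F_\beta=c_\beta\, v_\beta(-\beta)/\langle v_\beta,v_\beta\rangle$, where $c_\beta$ is a non-zero rational constant. Every $B$-system defines a homomorphism $\g'(A(B))\to\g$.
\end{lemma}

\begin{proof}
For long $\beta$ the equation $[E_\beta,F_\beta]=\beta^\vee$ means that $(E_\beta,F_\beta)=1$.

Let $\beta$ be short. The invariant form of $\g$ pairs $v(\beta)$ with $w(-\beta)$ by $c\langle v,w\rangle$ for a constant $c\ne0$. So the $N_\C$-component of $[v(\beta),w(-\beta)]$ is $c\langle v,w\rangle\beta$, and the product of this bracket with $z\in\kk$ is $c\langle zv,w\rangle$. The latter vanishes for all $z$ if and only if $v$ and $w$ are linearly dependent. This gives condition~2) and the formula for $F_\beta$.

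For $\beta\ne\beta'$ the norm of $\beta-\beta'$ is at least $3$, and $[E_\beta,F_{\beta'}]=0$ automatically, unless $\beta,\beta'$ are short and orthogonal. In that case $\g^{\beta-\beta'}$ is a one-dimensional $\kk$-module, so the bracket $\g^\beta\times\g^{-\beta'}\to\g^{\beta-\beta'}$ is a multiple of $\langle\cdot,\cdot\rangle$. It is not zero, because the real roots $\beta+\eps_7$ and $-\beta'-\eps_7$ have product $-1$. This gives condition~3).

Finally, $\ad E_\beta$ and $\ad F_\beta$ are locally nilpotent, since the norm of $\gamma+n\beta$ tends to infinity with $|n|$. So for $\beta'\ne\beta$ the element $E_{\beta'}$ is a lowest weight vector, of weight $(\beta^\vee,\beta')$, in a finite-dimensional module over the $\mathfrak{sl}_2$ spanned by $E_\beta,\beta^\vee,F_\beta$. This gives the Serre relations for the elements $E_\beta$, and those for $F_\beta$ follow in the same way.
\end{proof}

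\subsection{The matrices}
For $\nu\in\Z^6\subset I$ put
$$r_\nu=\nu+\delta'+\Bigl\lfloor\frac{(\nu,\nu)-1}2\Bigr\rfloor\delta;$$
compare with Conway's Leech roots~\cite{Con}. This vector is short if the sum of the coordinates of $\nu$ is odd, and long otherwise. Moreover,
\begin{equation}
\label{product}
2(r_\nu,r_{\nu'})=(r_\nu,r_\nu)+(r_{\nu'},r_{\nu'})-|\nu-\nu'|^2.
\end{equation}
Let $B_0$ consist of the eight vectors
$$a_i=\eps_{i+1}-\eps_i\ \ (1\le i\le5),\qquad a_6=-\eps_6,\qquad r_\lambda,\qquad r_\mu,$$
where $\lambda=(2,0,0,0,0,0)$ and $\mu=(1,1,1,1,1,1)$. Explicitly, $r_\lambda=\lambda+\delta'+\delta$ and $r_\mu=\mu+\delta'+2\delta$. It follows that $B_0$ is a basis of $I$, and its coroots form a basis of $N$. The vectors $a_1,\dots,a_6$ are simple roots of $\mathfrak{so}_{13}$, and $r_\lambda,r_\mu$ are simple roots of $\mathfrak{sl}_3$.

We call a finite set $\Sigma\subset\Z^6$ {\it admissible} if every $\nu\in\Sigma$ has odd sum of coordinates and satisfies $\nu_1>\dots>\nu_5>\nu_6=0$. Its {\it contact graph} $\Gamma(\Sigma)$ has vertex set $\Sigma$, with $\nu$ and $\nu'$ adjacent if $|\nu-\nu'|^2=2$. Put
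$$B=B_0\cup\{r_\nu\mid\nu\in\Sigma\},\qquad A_\Sigma=A(B).$$
By~\eqref{product}, distinct vectors of $B$ have non-positive products. The orthogonal pairs of short vectors are the pairs $(a_6,r_\nu)$, and the pairs $(r_\nu,r_{\nu'})$ given by the edges of $\Gamma(\Sigma)$.

The Dynkin diagram of $A_\Sigma$ is connected, and it has no non-trivial automorphism. Indeed, the long vectors form a path $a_5,\dots,a_1,r_\lambda,r_\mu$ with one non-simple edge $a_1r_\lambda$, so an automorphism fixes each of them. It fixes $a_6$, the only short vector of $B$ orthogonal to $a_1$. Since $B_0$ is a basis, it fixes all of $B$.

The centre of $\g'(A_\Sigma)$ is the kernel of the map $h_\beta\mapsto\beta^\vee$ from the span of the $h_\beta$ onto $N_\C$. Thus we identify the Cartan subalgebra of $L(A_\Sigma)$ with $N_\C$.

\begin{lemma}
\label{injective}
Every $B$-system defines an embedding $L(A_\Sigma)\to\g$.
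\end{lemma}

\begin{proof}
The homomorphism of Lemma~\ref{system} factors through $L(A_\Sigma)$ and is the identity on $N_\C$. For a large integer $M$, the vector $h=-M\delta-(6,5,4,3,2,1)$ has positive integer product with every $\beta\in B$. The kernel is graded by $\ad h$, and its part of degree zero is trivial. An element of the kernel of least positive degree commutes with all $f_\beta$, so it is zero by~\cite[Lemma~1.5]{Kac}. Negative degrees are treated in the same way.
\end{proof}

\subsection{Classification of the embeddings}

\begin{lemma}
\label{cartan}
For any embedding $\phi:L(A_\Sigma)\to\g$ there is $\sigma\in\Aut\g$ such that $\sigma\phi$ is the identity on $N_\C$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{locfin} to the images of $\mathfrak{so}_{13}$ and $\mathfrak{sl}_3$. It shows that the commuting elements $\phi(\beta^\vee)$, $\beta\in B_0$, are $\ad$-diagonalizable on $\g$ with integer eigenvalues. By Proposition~\ref{PK} we may assume that they lie in $\h$. As $Q$ is unimodular, they lie in $Q$. So $\phi(N)\subset Q$.

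For $\beta\in B$ and $n\in N$, invariance of the form gives
$$(\phi\beta^\vee,\phi n)=(\phi e_\beta,[\phi f_\beta,\phi n])=(\phi e_\beta,\phi f_\beta)\,(\beta,n)=k_\beta\,(\beta^\vee,n)$$
for some constant $k_\beta$. Since the form is symmetric and the diagram is connected, all $k_\beta$ are equal to one number $k$. It is an integer, because $\phi(a_1)$ has norm $2k$ and $Q$ is even. It is positive, because $\phi(D_6)$ has rank $6$ and $Q$ has signature $(9,1)$.

Let us show that $k=1$. Put $\widetilde N=Q\cap\phi(N\otimes\Q)$. For $\beta\in B_0$, take a root $\alpha$ in the support of $\phi(e_\beta)$. Then $(\alpha,\phi n)=(\beta,n)$ for all $n\in N\otimes\Q$. So if $\phi n\in\widetilde N$, then $n$ has integer products with the basis $B_0$ of the unimodular lattice $I$, and hence $n\in I$. Thus all products in $\widetilde N$ are divisible by $k$. Suppose that a prime $p$ divides $k$. As $\widetilde N$ is primitive of rank $8$, it gives an $8$-dimensional totally isotropic subspace in the non-degenerate $10$-dimensional space $Q/pQ$. This is impossible.

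So $\phi:N\to Q$ is isometric. The lattice $\phi({\rm II}_{1,1})$ is an orthogonal summand of $Q$, and its complement is isometric to $E_8$. All subsystems of type $D_6$ in $E_8$ are equivalent under the Weyl group~\cite{Dyn}, and every isometry of $D_6$, being a signed permutation, extends to $E_8$. Therefore $\phi|_N$ extends to an isometry of $Q$, which is induced by an automorphism of $\g$.
\end{proof}

Fix a rational anisotropic vector $v_0\in V$ and put $V_0=v_0^\perp$. The form on $V_0$ is isotropic over $\Q$, since $V_0$ meets a rational totally isotropic plane of $V$. Let $\rho$ be a representation of $\Gamma(\Sigma)$ in ${\mathbb P}(V_0)$. Put $v_{a_6}=v_0$, and let $v_{r_\nu}$ be a vector spanning $\rho(\nu)$. For long $\beta$ let $E_\beta$ be a fixed rational root vector. By Lemmas~\ref{system} and~\ref{injective} we obtain an embedding $\phi_\rho$. Its image $L_\rho$ depends only on $\rho$.

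\begin{theorem}
\label{dictionary}
Let $\Sigma$ be admissible. The map $\rho\mapsto L_\rho$ induces a bijection between equivalence classes of representations of $\Gamma(\Sigma)$ and conjugacy classes of subalgebras of type $A_\Sigma$ in $E_{10}$.
\end{theorem}

\begin{proof}
The group $\mathcal K$ generated by the exponentials of the root vectors of $\kk$ fixes $N_\C$ and the long spaces $\g^\beta$ pointwise. On the short spaces it acts as $SO(V)$.

By Lemma~\ref{cartan}, any subalgebra of type $A_\Sigma$ is conjugate to one generated by a $B$-system. Using $\mathcal K$, we can make $v_{a_6}$ proportional to $v_0$. By Lemma~\ref{system}, the subalgebra is then of the form $L_\rho$.

A similitude of $V_0$ is a scalar multiple of an element of $SO(V_0)\subset SO(V)$. So equivalent representations give subalgebras which are conjugate under $\mathcal K$.

Conversely, let $\sigma L_\rho=L_{\rho'}$. Write $\phi_{\rho'}^{-1}\sigma\phi_\rho=\theta_1\theta_2\theta_3$ as in Proposition~\ref{PK}. The elements of a $B$-system are locally nilpotent on $\g$, so $\theta_1$ extends to an automorphism of $\g$ preserving $L_{\rho'}$. Changing $\sigma$, we may assume that $\theta_1=1$. There are no diagram automorphisms, so $\sigma$ acts on $N_\C$ by a sign $\epsilon$.

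It follows that $\sigma$ preserves $\kk=[\g^0,\g^0]$ and maps $\g^\beta$ to $\g^{\epsilon\beta}$. For short $\beta$ this gives a linear map $\sigma_\beta:V\to V$ with $\sigma_\beta z\sigma_\beta^{-1}=\sigma(z)$ for all $z\in\kk$. By Schur's lemma all the maps $\sigma_\beta$ are proportional. They normalize $\mathfrak{so}(V)$, so they are similitudes. By Lemma~\ref{system}, the elements $E_\beta$ and $F_\beta$ define the same point of ${\mathbb P}(V)$. Hence our similitude fixes the point of $v_0$ and takes each $\rho(\nu)$ to $\rho'(\nu)$.
\end{proof}

\section{Graphs in the lattice}
\label{lattice}

Contact graphs are very special; for instance, their valences are bounded. Nevertheless, they have the same spaces of representations as arbitrary graphs.

\begin{prop}
\label{layout}
Let $\Gamma$ be a finite graph without isolated vertices. One can construct, in polynomial time, an admissible set $\Sigma$ and a bijection between the representations of $\Gamma$ and those of $\Gamma(\Sigma)$ which commutes with similitudes. The representation of $\Gamma(\Sigma)$ corresponding to $\rho$ sends each vertex either to a point $\rho(i)$, or to a point $\rho(i)\times\rho(i')$ for an edge $ii'$, by a rule independent of $\rho$.
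\end{prop}

\begin{proof}
It is enough to construct a set in the lattice $\{x\in\Z^5\mid\sum x_i=0\}$, since a suitable translate of it is admissible. We write a point of this lattice as $(p,p')$, where $p=(x_1,x_2)$ and $p'=(x_4,x_5)$. Put
$$H_+=\{(1,0),(0,1)\},\qquad H_-=-H_+,\qquad H=H_+\cup H_-\cup\{\pm(1,-1)\}.$$
The vectors of norm $2$ are $(p,0)$ and $(0,p)$ with $p\in H$, and $(p,p')$ with $p\in H_\pm$, $p'\in H_\mp$.

Joining points of $\Z^2$ which differ by an element of $H$, we get the triangular tiling of the plane. Its vertices are properly coloured by $p_1-p_2 \bmod 3$, and we call the colours $0,1,-1$. Each of the sets $H_+,H_-$ has one point of colour $1$ and one of colour $-1$.

Number the vertices and the edges of $\Gamma$ separately, by positive integers not exceeding some $M$. Put $c_i=(6i,0)$; these points have colour $0$. Let $\Pi$ be the set of lattice points of the rectangle $0\le p_1\le6M+6$, $|p_2|\le3$, with the blocks $c_i+\{-1,0,1\}^2$ removed for $1\le i\le M$. We call the points of $c_i+H_\pm$ {\it pins}.

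The set $\Pi$ is a union of triangles, any two of which are joined by a chain of triangles with common edges. In a representation, two vertices of a triangle determine the third one. Hence a representation of $\Pi$ is the same as a {\it frame}: a triple of mutually orthogonal anisotropic points indexed by the colours. Each pin is adjacent to points of $\Pi$ of both other colours. So the same statement holds for $\Pi$ with any pins added.

For each edge $j$ of $\Gamma$ take the {\it row} $\Pi\times\{c_j\}$, and for each vertex $i$ take the {\it column} $\{c_i\}\times\Pi$. We will add some pins to them, and $\Sigma$ will be their union. Denote their frames by $R_j$ and $C_i$. Distinct rows have no adjacent points, and neither do distinct columns. A point $(p,c_j)$ of a row is adjacent to a point $(c_i,p')$ of a column if and only if $p-c_i$ and $p'-c_j$ both lie in $H_+$, or both lie in $H_-$.

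Give the signs $1$ and $-1$ to the two ends of each edge of $\Gamma$. We add pins by two rules.
\begin{itemize}
\item Let $i$ be the end of $j$ of sign $\epsilon$. Add to row $j$ the pin of colour $\epsilon$ in $c_i+H_+$, and add to column $i$ both pins in $c_j+H_+$. The new edges between the row and the column say exactly that $R_j(\epsilon)=C_i(0)$.
\item For each vertex $i$ choose one edge $j$ containing it, with sign $\epsilon$. Add to row $j$ the pin of colour $-\epsilon$ in $c_i+H_-$, and add to column $i$ the pin of colour $1$ in $c_j+H_-$. The new edge says that $C_i(1)\perp R_j(-\epsilon)$. In the presence of the first rule, this is equivalent to $C_i(1)=R_j(0)$.
\end{itemize}
The first rule shows that $\rho(i)=C_i(0)$ is a representation of $\Gamma$, and that it determines the frames of all rows. By the second rule it determines the frames of all columns. Conversely, for any representation of $\Gamma$ these formulas define frames satisfying all the conditions.
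\end{proof}

\section{Equations and graphs}
\label{equations}

A representation of a graph may send different vertices to one point, and it cannot use isotropic points. So von Staudt's constructions need some care: degenerate solutions must be excluded, and no true solution may be lost. We deal with the first difficulty by a rigid subgraph, and with the second one by free parameters.

\subsection{Rigid graphs}
Let $\PP$ be the set of rational anisotropic points of ${\mathbb P}(V_0)$. We regard a finite subset $S\subset\PP$ as a graph, in which orthogonal points are adjacent. We call $S$ {\it rigid} if every representation of this graph is equivalent to the tautological one.

\begin{lemma}
\label{rigid}
Every finite subset of $\PP$ is contained in a finite rigid subset.
\end{lemma}

\begin{proof}
We use the form $x^2+y^2-2z^2$ and write $(a,b)$ for $(a:b:1)$. Put
$$O=(0,0),\quad d_1=(1:0:0),\quad d_2=(0:1:0),\quad d_\pm=(1:\pm1:0).$$
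The set $\PP$ contains the rational points $(a,b)$ with $a^2+b^2\ne2$ and all rational points at infinity. It also contains all rational lines $x=c$ and $y=c$, and the rational lines $x\pm y=c$ with $c\ne\pm2$. The four lines through $O$ in these directions are $d_1,d_2,d_\pm$.

Let $S_1$ be the finite set of all points and lines which occur in Steps 1--3, together with their images under $x\leftrightarrow y$ and $y\mapsto-y$. Let $\rho$ be a representation of $S_1$.

\smallskip
{\bf Step 1.} {\it The points $d_1,d_2,d_+,d_-$ have distinct images.} The argument is of the kind used by Kochen and Specker~\cite{KS}. Let $y,t$ be rational with $y^2+1-2t^2\ne0$, and put $y'=y/(1-2t^2)$. Each of the triples
$$(0:2t:1),\ (-y:1:t),\ (1:y':ty')\quad\text{and}\quad(0:0:1),\ (-y':1:0),\ (1:y':0)$$
consists of mutually orthogonal points of $\PP$, and its first member is orthogonal to $d_1$. Suppose that $\rho(1:y:0)=\rho(d_1)$. Since $(-y:1:t)\perp(1:y:0)$, the first triple gives $\rho(1:y':ty')=\rho(d_1)$. Since $(-y':1:0)\perp(1:y':ty')$, the second one gives $\rho(1:y':0)=\rho(d_1)$.

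Now suppose that $\rho(d_+)=\rho(d_1)$. Starting from $y=1$ and taking $t=2,\,2,\,\frac57$, we pass to $y=-\frac17,\,\frac1{49},\,-1$. So $\rho(d_-)=\rho(d_+)$, which is impossible as $d_+\perp d_-$. By symmetry $\rho(d_\pm)\ne\rho(d_i)$ for $i=1,2$. Finally, $d_1\perp d_2$.

Choose coordinates in the target in which $\rho$ fixes $O,d_1,d_2,d_+$. In these coordinates the form is $\alpha x^2+\beta y^2+\gamma z^2$, and $\rho(d_-)=(1:-\kappa:0)$ with $\kappa=\alpha/\beta$. Here $\kappa\ne-1$, since $\rho(d_+)$ is anisotropic.

\smallskip
{\bf Step 2.} {\it The image of $(1,0)$ is neither $O$ nor $d_1$.} Call a point {\it collapsed} if its image is $O$. Call a line in one of the four directions {\it collapsed} if it has the same image as the parallel line through $O$. By Step~1, a line in one of the four directions through a collapsed point is collapsed, and so is the common point of two non-parallel collapsed lines.

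If $(1,0)$ is collapsed, then so are
$$x+y=1,\quad(0,1),\quad y=1,\quad x-y=1,\quad(2,1).$$
This is impossible, because $(2,1)\perp(1,0)$. If $\rho(1,0)=d_1$, then the point $(2,0)=(1,0)\times d_2$ is collapsed, and so are
\begin{gather*}
x=2,\quad(2,2),\quad y=2,\quad(0,2),\quad x+y=4,\quad(4,0),\\
x=4,\quad(4,2),\quad x+y=6,\quad x-y=4,\quad(5,1).
\end{gather*}
This is impossible, because $(5,1)\perp(0,2)$.

The point $\rho(1,0)$ lies on the $x$-axis. Rescaling $z$, we may assume that $\rho(1,0)=(1,0)$.

\smallskip
{\bf Step 3.} {\it The form is proportional to $x^2+y^2-2z^2$.} The lines $x\pm y=1$ show that $\rho(0,1)=(0,\kappa)$ and $\rho(0,-1)=(0,-1)$. Then the line $x-y=-1$ gives $\rho(-1,0)=(-\kappa,0)$, while the line $x+y=-1$ gives $\rho(-1,0)=(-1/\kappa,0)$. Hence $\kappa=1$. Now the lines $y=1$ and $x-y=1$ give $\rho(2,1)=(2,1)$, and the relation $(2,1)\perp(1,0)$ gives $\gamma=-2\alpha$.

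Thus, after a similitude, $\rho$ is tautological on $S_0=\{O,d_1,d_2,d_\pm,(1,0)\}$.

\smallskip
{\bf Step 4.} Let $\CC\subset\PP$ be the least set which contains $S_0$ and contains $p\times p'$ whenever $p,p'\in\CC$ are distinct and $p\times p'$ is anisotropic. {\it We claim that $\CC=\PP$.}

Put $D=\{a\in\Q\mid(a,0)\in\CC\}$. From $(a,0)$ we can reach $(0,\pm a)$ through the lines $x\pm y=a$ if $a\ne\pm2$, and through the points $(a,\pm a)$ otherwise. The same holds with the axes exchanged. So $D=-D$, and $\CC$ contains every anisotropic point $(a,b)$ with $a,b\in D$.

Since $(2/a,0)=(a,0)\times d_2$, the set $D\setminus\{0\}$ is stable under $a\mapsto2/a$. In particular, $\pm2\in D$. If $a,b\in D$ and $a^2+b^2\ne2$, then $a+b\in D$: for $a+b\ne\pm2$ use the line $x+y=a+b$ through $(a,b)$. Therefore $\pm3\in D$, and $D$ is stable under adding $\pm2$ and $\pm3$, hence under adding any integer. If $0<|a|\le\frac12$, then $2/a$ has smaller denominator than $a$. By induction on the denominator, $D=\Q$. So $\CC$ contains all finite points of $\PP$. A point $(a:b:0)$ is $O\times(-b,a)$, where we scale $a,b$ so that $a^2+b^2\ne2$. This proves the claim.

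\smallskip
Finally, take the given finite set and $S_1$, and add all the points needed to construct their elements from $S_0$. Any representation of the resulting set is equivalent to one which is tautological on $S_0$. Following the constructions, we see that it is tautological everywhere.
\end{proof}

\subsection{Elementary systems}
An {\it elementary system} is a finite system of equations in unknowns $t_1,\dots,t_n$, each of one of the forms
$$t_k=t_i+t_j,\qquad t_k=t_i+1,\qquad t_k=t_it_j.$$
We attach a graph to such a system. It is now convenient to use the form
$$x^2-3xy+2y^2+xz+z^2.$$
It is non-degenerate, and it vanishes at $(1:1:0)$, the point at infinity of the diagonal $y=x$. The points and lines
$$(1:0:0),\quad(0:1:0),\quad(1:-1:0),\quad(0,0),$$
$$y=x,\qquad y=0,\qquad x=1,\qquad y=1$$
are anisotropic. Fix once and for all a rigid set $S$ containing these eight elements and four points in general position.

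We start with the graph $S$ and add new vertices, naming each by its intended image. For each unknown $t$ we add three vertices:
\begin{itemize}
\item $(t,t)$, joined to the diagonal;
\item $x=t$, joined to $(t,t)$ and to $(0:1:0)$;
\item $y=t$, joined to $(t,t)$ and to $(1:0:0)$.
\end{itemize}
For each equation $t_k=t_i+t_j$ we add three more:
\begin{itemize}
\item $(t_i,t_j)$, joined to $x=t_i$ and to $y=t_j$;
\item $x+y=t_i+t_j$, joined to the previous vertex and to $(1:-1:0)$;
\item $(t_i+t_j,0)$, joined to the previous vertex, to $y=0$, and to $x=t_k$.
\end{itemize}
For $t_k=t_i+1$ we do the same with the line $y=1$ in place of $y=t_j$. For each equation $t_k=t_it_j$ we add:
\begin{itemize}
\item $(1,t_j)$, joined to $x=1$ and to $y=t_j$;
\item $y=t_jx$, joined to the previous vertex and to $(0,0)$;
\item $(t_i,t_it_j)$, joined to the previous vertex, to $x=t_i$, and to $y=t_k$.
\end{itemize}
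Denote the resulting graph by $\Gamma$.

The intended image of each new vertex is spanned by a nowhere vanishing vector, whose coordinates are polynomials over $\Q$ in one unknown or in the two arguments $t_i,t_j$ of an equation. We call the value of the quadratic form on this vector a {\it test polynomial}. Test polynomials are non-zero. Indeed, when the arguments vary independently, the vertex sweeps out a dense subset of a line or of the plane, while the conic of isotropic points contains no line.

\begin{lemma}
\label{staudt}
Equivalence classes of representations of $\Gamma$ correspond bijectively to the solutions of the elementary system at which no test polynomial vanishes.
\end{lemma}

\begin{proof}
Each class contains exactly one representation which is tautological on $S$. In this representation the vertex $(t,t)$ goes to an anisotropic point of the diagonal. This point is finite, so it defines a value of $t$. For any values of the unknowns, the first two neighbours listed for each of the remaining new vertices have distinct images. So all vertices go to their intended images. The last edge added for an equation expresses exactly that equation, and anisotropy of the vertices means that the test polynomials do not vanish.
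\end{proof}

\begin{lemma}
\label{masks}
Let $X$ be an affine variety defined by equations with rational coefficients. One can construct an elementary system whose variety of solutions is isomorphic over $\Q$ to $X\times\A^m$, so that no test polynomial vanishes identically on any fibre $\{x\}\times\A^m$. The coordinates on $\A^m$ are among the unknowns.
\end{lemma}

\begin{proof}
Introducing new variables for intermediate results, we may assume that all equations of $X$ have the forms
$$x_k=1,\qquad x_k=x_i+x_j,\qquad x_k=x_ix_j.$$
For each variable $x_i$ take two unknowns $p_i,P_i$, and interpret $x_i$ as $P_i-p_i$. For each occurrence of $x_i$ in an equation take three new unknowns $c,r,R$, with the equations $r=p_i+c$ and $R=P_i+c$.

Consider an equation of $X$. Let $(r,R)$, $(s,S)$, $(t,T)$ be the pairs attached to the occurrences of $x_i,x_j,x_k$ in it. The three forms of equations are equivalent, respectively, to
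\begin{gather*}
T=t+1,\\
(t+R)+S=(T+r)+s,\\
(t+RS)+rs=(T+Rs)+rS.
\end{gather*}
In the last two cases we introduce an unknown for the result of each operation, using one unknown for the final results of the two sides. This gives an elementary system. Its variety of solutions is $X\times\A^m$, where the coordinates on $\A^m$ are all the $p_i$ and all the $c$.

On a fibre $\{x\}\times\A^m$ the functions $r,s,t$ are algebraically independent, and $R,S,T$ differ from them by constants. Hence every unknown is non-constant, and the two arguments of every sum and product are algebraically independent. For the products and for the sums $p_i+c$, $P_i+c$ this is clear. In each of the other sums the first argument is $t$ plus a function of $r,s$, and the second one is a non-constant function of $r,s$. As test polynomials are non-zero, the lemma follows.
\end{proof}

\section{Back to $E_{10}$}
\label{back}

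Varieties are allowed to be reducible or empty. We write $\g_F$ for the split form of $E_{10}$ over a field $F$.

\begin{theorem}
\label{main}
Let $X$ be an affine variety over $\Q$. From its equations one can construct
\begin{itemize}
\item an indecomposable symmetrizable generalized Cartan matrix $A$, whose symmetrization has signature $(7,1)$ modulo the kernel;
\item a Zariski open subset $U\subset X\times\A^m$, defined over $\Q$, which projects onto $X$;
\item embeddings $\phi_u:L(A)\to E_{10}$, $u\in U$, for which the images of the Chevalley generators are regular functions of $u$ defined over $\Q$,
\end{itemize}
such that the following holds.

1) Every subalgebra of $E_{10}$ isomorphic to $L(A)$ is conjugate to $\phi_u(L(A))$ for exactly one $u\in U(\C)$.

2) For any field $F$ of characteristic zero, $L_F(A)$ embeds in $\g_F$ if and only if $X(F)\ne\emptyset$.
\end{theorem}

\begin{proof}
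Take the elementary system of Lemma~\ref{masks} and its graph $\Gamma$. Let $U$ be the set of solutions at which no test polynomial vanishes. By Lemma~\ref{masks}, it meets every fibre over $X$. Let $\Sigma$ be the set constructed from $\Gamma$ in Proposition~\ref{layout}, and put $A=A_\Sigma$.

A point $u\in U$ defines a representation of $\Gamma$, and hence a representation $\rho$ of $\Gamma(\Sigma)$. Each point of $\rho$ is spanned by a vector which is polynomial in $u$ over $\Q$ and is anisotropic everywhere on $U$. Use these vectors to define $\phi_u=\phi_\rho$. By the formula for $F_\beta$ in Lemma~\ref{system}, the images of all generators are regular on $U$. Statement~1) follows from Lemma~\ref{staudt}, Proposition~\ref{layout} and Theorem~\ref{dictionary}.

Let $x\in X(F)$. The fibre of $U$ over $x$ is a non-empty open subset of an affine space over $F$, so it has an $F$-point $u$. The field $\Q(u)$ embeds in $\C$. Therefore $\phi_u$ is an embedding over $\Q(u)$, and hence over $F$.

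Conversely, suppose that $L_F(A)$ embeds in $\g_F$. The images of the generators are defined over a finitely generated subfield $F_0\subset F$. Embed $F_0$ in $\C$. We obtain a subalgebra $L\subset\g$ of type $A$ defined over $F_0$, and it is conjugate to $\phi_u(L(A))$ for a unique $u\in U(\C)$. Any field automorphism $\gamma$ of $\C$ over $F_0$ acts semilinearly on $\g$. It preserves $L$, normalizes $\Aut\g$, and takes $\phi_u(L(A))$ to $\phi_{\gamma u}(L(A))$. By uniqueness, $\gamma u=u$ for all such $\gamma$. Hence $u\in U(F_0)$, and $X(F)\ne\emptyset$.
\end{proof}

\begin{remark}
The bijection in statement~1) is algebraic in both directions. An embedding which is the identity on $N_\C$ is given by a $B$-system. Its parameter $u$ is read off from the projective coordinates of the points $(t,t)$ with respect to four points of $S$ in general position, and these are regular functions of the elements $E_\beta$.

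Note also that the vectors $B$ and the inclusion $N\subset Q$ exist for every $X$, even an empty one. So the obstruction in statement~2) is not an obstruction to embedding the coroot lattice.
\end{remark}

\begin{cor}
\label{undecidable}
There is no algorithm which decides, given a symmetrizable generalized Cartan matrix $A$, whether $L_\Q(A)$ embeds in $\g_\Q$. Over every field of characteristic zero the corresponding problem is NP-hard.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, such an algorithm would decide whether a system of polynomial equations has a rational solution. No algorithm does this, by~\cite{OAI}. It also follows from the theorem of Bhargava and Burungale that $\Z$ is a Diophantine subset of $\Q$~\cite[Theorem~A]{BB}.

The graph $S$ is fixed, so $A$ is computed in polynomial time from equations of the forms $x_k=1$, $x_k=x_i+x_j$, $x_k=x_ix_j$. Boolean satisfiability reduces to solvability of such equations over any field.
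\end{proof}

\begin{cor}
\label{galois}
For every number field $K$ there is a matrix $A$ such that $E_{10}$ has exactly $[K:\Q]$ conjugacy classes of subalgebras of type $A$, and field automorphisms of $\C$ permute these classes in the same way as the embeddings $K\to\C$.
\end{cor}

\begin{proof}
Apply the construction to $X={\rm Spec}\,K$. Since $X(\C)$ is finite, there is $b\in\Q^m$ with $X\times\{b\}\subset U$. Each coordinate on $\A^m$ is an unknown $t$; let $b_t$ be its value at $b$. The rational line $x=b_t$ is anisotropic, by the choice of $b$. By Lemma~\ref{rigid}, we can enlarge $S$ to a rigid set containing all these lines. Join each vertex $(t,t)$ to the corresponding line $x=b_t$. Classes of representations of the new graph correspond to the points of $X\times\{b\}$. Now apply Proposition~\ref{layout} and Theorem~\ref{dictionary}. As in the proof of Theorem~\ref{main}, the resulting bijection commutes with field automorphisms.
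\end{proof}

\begin{example}
Take $K=\Q(\sqrt{-1})$. We get exactly two classes of subalgebras, and complex conjugation exchanges them. An antilinear automorphism of $\g$ is the product of complex conjugation and a linear automorphism. So none of these subalgebras is the complexification of a subalgebra of any real form of $E_{10}$. In contrast, every semisimple subalgebra of a finite-dimensional complex semisimple Lie algebra is the complexification of a subalgebra of a compact form~\cite{Mos}.
\end{example}

Continuous families appear already among hyperbolic subalgebras.

\begin{example}
\label{ideal}
Let $A$ be the $3\times3$ matrix with all off-diagonal entries equal to $-2$. It is hyperbolic, and its Weyl group is the group $(0,0,0)$ of the ideal triangle, in the notation of~\cite{FT}. We show that $E_{10}$ has a continuum of conjugacy classes of subalgebras of type $A$.

Let $B=\{\beta_1,\beta_2,\beta_3\}$ consist of the short vectors $r_\nu$ with $\nu=\eps_1$, $-\eps_1$, $\eps_2+\eps_3+\eps_4$. By~\eqref{product}, their pairwise products equal $-1$, so $A(B)=A$. By Lemma~\ref{system}, any three anisotropic vectors $v_1,v_2,v_3\in V$ define a $B$-system $E_i,F_i$. It generates a copy of the simple algebra $\g(A)$.

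Let $\mathfrak z$ be the centralizer of $\beta_1,\beta_2,\beta_3$ in $\g$. It is finite-dimensional by~\eqref{fin}, and it contains $\kk$. Put $P_i=\ad F_i\ad E_i$ on $\mathfrak z$. This operator does not change when $E_i,F_i$ are rescaled or exchanged by the Chevalley involution. By Proposition~\ref{PK}, the finite set of eigenvalues of all products $P_iP_j$, $i\ne j$, depends only on the conjugacy class of the subalgebra.

The operator $P_i$ preserves $\kk=\Lambda^2V$, since $\langle v_i,zv_i\rangle=0$ for $z\in\kk$, and it is self-adjoint there. As $\g^{2\beta_i}=0$, it is diagonalizable on $\kk$ with eigenvalues $0$ and $2$, and its kernel is the annihilator of $v_i$. So on $\kk$ it is twice the orthogonal projection onto $v_i\wedge V$. For $w\ne0$ orthogonal to $v_1$ and $v_2$, the element $v_1\wedge w$ is an eigenvector of $P_1P_2$ with eigenvalue
$$\frac{4\langle v_1,v_2\rangle^2}{\langle v_1,v_1\rangle\langle v_2,v_2\rangle}.$$
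This expression takes every complex value, but only finitely many on each conjugacy class.
\end{example}

Our construction uses the room available in the lattice of $E_{10}$, and it does not apply to hyperbolic algebras of small rank.

\begin{question}
Which hyperbolic Kac--Moody algebras can replace $E_{10}$ in Theorem~\ref{main}, if the signature of $A$ is allowed to change? Which of them contain only finitely many conjugacy classes of subalgebras of each indefinite type?
\end{question}

\end{document}
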